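\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Bell}{\boldsymbol\ell}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}

\title{\bf Orthogonal change of basis for the tridiagonal pairs\\ of Racah and $q$-Racah type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
Let $(A,A^\star)$ be any tridiagonal pair of Racah type, or of $q$-Racah type with $q$ not a root of unity. We extend $A$ and $A^\star$ to two canonical commuting families and express the overlaps of their eigenvectors through one determinant. When the families are diagonalizable, which is the generic case, the change of basis coefficients are multivariate orthogonal polynomials in either set of eigenvalues, as in Leonard's theorem. Their nodes are algebraic in the parameters. For the Racah type we also prove that, beyond Leonard pairs, no change of basis with rational entries is orthogonal for weights of product form.
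\end{abstract}
\hrule
\medskip
\noindent\textbf{MSC2020:} 33C50; 33D50; 33C80; 47B36

\section{Introduction}

\paragraph{Leonard pairs.}
Take two matrices $A$ and $A^\star$, each irreducible tridiagonal in an eigenbasis of the other. The matrix relating the two eigenbases is described by Leonard's theorem \cite{Leo,Ter01}. Once normalized, it has three properties. It is determined by the pair. Its rows are orthogonal, and so are its columns. Its entries are polynomials in the eigenvalue of $A$, and also in that of $A^\star$, of degree equal to the index of the other eigenvalue.

\paragraph{Tridiagonal pairs.}
In a tridiagonal pair \cite{ITT} the eigenvalues may be degenerate, so eigenbases have to be chosen. Cramp\'e, Gaboriaud and Tsujimoto \cite{CGT} made such a choice for a family of pairs of type II given in a split basis. Their main theorem writes the coefficients as nested products of Racah-like factors containing shift operators. These functions depend on the split basis. The inverse matrix is given by a second family, so the relation they obtain is a biorthogonality. For the $q$-Racah type, entangled products attached to a tensor product decomposition were found by Baseilhac, Vinet and Zhedanov \cite{BVZ} and, in two variables, by Baseilhac and Cramp\'e \cite{BC}.

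\paragraph{The goal.}
We look for bases in which the three properties above survive.
\begin{center}
\underline{We obtain a canonical change of basis given by orthogonal polynomials.}
\end{center}
We treat the Racah type, which is the setting of the main theorem of \cite{CGT}, together with the $q$-Racah type. No split basis or tensor product structure is assumed.

\paragraph{The bases.}
Let $N$ be the multiplicity of the second eigenvalue of $A$. We construct commuting operators $A_1=A,\dots,A_N$ and commuting operators $A^\star_1=A^\star,\dots,A^\star_N$. Their joint eigenvalues $\tau,\tau^\star\in\CC^N$ come from polynomial solutions $Q,Q^\star$ of two difference equations in one variable. For generic parameters the normalized coefficients are
\begin{equation}\label{eq:intro}
T(\tau,\tau^\star)=\frac{\Phi(QQ^\star)}{\Phi(Q)\,\Phi(Q^\star)}\,,
\end{equation}
where $\Phi$ is the determinant \eqref{eq:Phi}. They are orthogonal polynomials in $\tau$ and in $\tau^\star$, and they also give the inverse change of basis (Theorem \ref{th:main}). At special parameters solutions can collide. Theorem \ref{th:all} is the form of the result that holds for every pair.

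\paragraph{The price of orthogonality.}
Formula \eqref{eq:intro} requires solving algebraic equations, whereas the formulas of \cite{CGT} are hypergeometric. One would most like to have hypergeometric coefficients that are orthogonal for weights of product form. Theorem \ref{th:nogo} shows that for the families of \cite{CGT} this is impossible as soon as $N\geq2$, whatever the bases.

\paragraph{Related work.}
Baseilhac and Pimenta wrote the $q$-Racah polynomials as ratios of scalar products of Bethe states \cite{BP1} and proposed an extension to tridiagonal pairs \cite[Section 5]{BP2}. Our two families play the role of the elements $\mathcal W_{-k},\mathcal W_{k+1}$ of Baseilhac and Koizumi \cite{BK}. Terwilliger asked for the transition matrices of such families in a related setting \cite[Problem 12.1]{Ter22}.

Our method is separation of variables \cite{Skl,Atk}. Determinants of the form \eqref{eq:Phi} were obtained for open spin-$\frac12$ chains by Kitanine, Maillet, Niccoli and Terras \cite{KMNT1,KMNT2}, and \eqref{eq:pQ} is of Slavnov type \cite{Sla}. Equation \eqref{eq:HS} is studied in \cite{ILR}. Our functionals are algebraic versions of Gustafson's integrals \cite{Gus}. The shift operator calculation in Proposition \ref{pr:cyc} is modelled on \cite{GKLO}, and the treatment of colliding solutions on \cite{MTV}. What we add is the realization of every pair in this framework, the resulting extension of Leonard's description, and Theorem \ref{th:nogo}.

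\paragraph{Structure of the paper.}
Section \ref{sec:td} attaches a function $B$ to a pair, and Section \ref{sec:model} rebuilds the pair from $B$. The two families are diagonalized in Section \ref{sec:diag}. Section \ref{sec:cob} contains the change of basis and Section \ref{sec:nogo} the impossibility result. Section \ref{sec:out} lists what is left open. Notations are collected in Appendix \ref{sec:not}.

\section{Tridiagonal pairs of Racah and $q$-Racah type}\label{sec:td}

\begin{defi}[\cite{ITT}]
A \emph{tridiagonal pair} on a finite-dimensional complex space $\cV\neq0$ consists of two diagonalizable operators $A,A^\star$ with no common invariant subspace other than $0$ and $\cV$, whose eigenspaces can be ordered so that
\[
A^\star\cV_x\subseteq\cV_{x-1}+\cV_x+\cV_{x+1}\,,\qquad
A\,\cV^\star_i\subseteq\cV^\star_{i-1}+\cV^\star_i+\cV^\star_{i+1}\,.
\]
\end{defi}
Both indices run over the same set $\{0,\dots,d\}$ \cite{ITT}, and we take $d\ge1$. The eigenvalues are written $\theta_x,\theta^\star_i$ and the spectral projectors $E_x,E_i^\star$. For $0\le n\le d$ put
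\[
\zeta_n=(\theta^\star_0-\theta^\star_1)\cdots(\theta^\star_0-\theta^\star_n)\,
\tr\big(E_0^\star(A-\theta_0)\cdots(A-\theta_{n-1})\big)\,.
\]
Newton's interpolation formula for $E_0$ gives
\begin{equation}\label{eq:kappa}
\kappa:=\tr(E_0E_0^\star)=\sum_{n=0}^d\frac{\zeta_n}{\prod_{k=1}^n(\theta_0-\theta_k)(\theta_0^\star-\theta_k^\star)}\,.
\end{equation}

\begin{theo}[{\cite[Theorems 1.3, 1.4, 1.6]{NT}, \cite[Theorem 3.1]{INT}}]\label{th:known}
One has $\dim\cV_0=\dim\cV_0^\star=1$, $\zeta_d\ne0$ and $\kappa\neq0$. The numbers $\theta_x,\theta_i^\star,\zeta_n$ determine the pair up to isomorphism. There is a nondegenerate symmetric bilinear form $\langle\,,\rangle$ for which $A$ and $A^\star$ are symmetric.
\end{theo}
By Schur's lemma this \emph{invariant form} is unique up to a scalar.

Let $q=e^\eta$, where either $\eta=0$ or $q$ is not a root of unity. Write $[z]=(q^z-q^{-z})/(q-q^{-1})$, with $[z]=z$ for $q=1$.

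\begin{defi}
Suppose that, after affine transformations of $A$ and $A^\star$,
\begin{equation}\label{eq:theta}
\theta_x=[x][x+\omega]\,,\qquad\theta_i^\star=[i][i+\omega^\star]\,.
\end{equation}
The pair is of \emph{Racah type} if $q=1$ and of \emph{$q$-Racah type} otherwise.
\end{defi}
The Racah type is called type II of the first kind in \cite{CGT}. We fix a pair satisfying \eqref{eq:theta}. At most one integer $k$ satisfies $[k+\omega]=0$, and $k\notin\{1,\dots,2d-1\}$ because the $\theta_x$ are distinct. Reversing the order of the $\cV_x$ replaces $\omega$ by $-\omega-2d$, hence $k$ by $2d-k$. The same holds for $\omega^\star$. We may therefore order the eigenspaces so that
\begin{equation}\label{eq:wlog}
[k+\omega][k+\omega^\star]\neq0\qquad\text{for all integers }k\ge1\,.
\end{equation}

Write $\omega=s+t-\hf$ and $\omega^\star=s-t-\hf$. Up to normalization, the Drinfel'd polynomial of the pair \cite{IT} is
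\begin{equation}\label{eq:P}
P(y)=\sum_{n=0}^d\frac{\zeta_n}{([1]\cdots[n])^2}\prod_{k=n+1}^d\big([s+k-\hf]^2-y\big)\,,
\end{equation}
and \eqref{eq:kappa} becomes
\begin{equation}\label{eq:kappaP}
\kappa=P([t]^2)\Big/\prod_{k=1}^d\big([s+k-\hf]^2-[t]^2\big)\,.
\end{equation}
Group the roots of $P$ into the smallest possible number $N$ of strings,
\begin{equation}\label{eq:strings}
P(y)=\prod_{p=1}^N\prod_{k=1}^{\ell_p}\big([\gamma_p+k-\hf]^2-y\big)\,,
\end{equation}
and define
\[
B(z)=\prod_{j=0}^{2N}[z+b_j]\,,\qquad b_0=s+d\,,\quad b_{2p-1}=\gamma_p\,,\quad b_{2p}=-\gamma_p-\ell_p\,.
\]
Then $\sum_jb_j=s$, and telescoping gives
\begin{equation}\label{eq:ratio}
\frac{B(-z)}{B(z)}=\frac{[s+d-z]}{[s+d+z]}\ \frac{P([z+\hf]^2)}{P([z-\hf]^2)}\,.
\end{equation}

\begin{prop}\label{pr:red}
One has $[b_j+b_k]\ne0$ for $j\ne k$. All factorizations \eqref{eq:strings} with this property give the same $B$.
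\end{prop}
\begin{proof}
Replacing $\gamma_p$ by $-\gamma_p-\ell_p$ changes neither $P$ nor $B$, so there are two cases to exclude. If $[\gamma_p+\gamma_r]=0$ with $p\neq r$, the two strings merge into the string with data $(\gamma_p-\ell_r,\ell_p+\ell_r)$, against minimality. If $[b_0+\gamma_p]=0$, then $P([s+d-\hf]^2)=0$, so $\zeta_d=0$ by \eqref{eq:P}.

Under this property, the zeros of $B$ with $[2z]\neq0$ are the poles of \eqref{eq:ratio}, with the same multiplicities. At a point with $[2z]=0$ the order of $B$ is $0$ or $1$, and the sign of \eqref{eq:ratio} there tells which. So the zeros of $B$ are determined, and $\sum_jb_j=s$ fixes its normalization.
\end{proof}

Everything below is built from $q$, $t$ and $B$. It thus depends only on the pair and on the parametrization \eqref{eq:theta} of its eigenvalues. This is what we mean by canonical.

\begin{exam}\label{ex:CGT}
Consider the pair of \cite[Section 3]{CGT} with parameters $\omega,\omega^\star,a_p$ and $\ell_p\geq1$. Put $\gamma_p=a_p+t+\hf$. The off-diagonal entries of $A$ and $A^\star$ involve only $a_p+\omega=\gamma_p+s-1$ and $\omega^\star-a_p=s-\gamma_p$. So the $\zeta_n$ do not depend on $t$ when $s$ and the $\gamma_p$ are fixed. The transition matrices of \cite[Section 4]{CGT} give
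\[
\kappa=\sum_{\bn}\frac{\prod_{p}\frac{(-\ell_p)_{n_p}}{n_p!}
(|\bn|_1^{p-1}+|\Bell|_p^N+a_p+\omega+1)_{n_p}
(|\bn|_1^{p-1}+|\Bell|_{p+1}^N-a_p+\omega^\star)_{n_p}}{(\omega+1)_{|\bn|}(\omega^\star+1)_{|\bn|}}\,.
\]
The sum over $n_N$ is a Pfaff--Saalsch\"utz sum. It leaves the same expression for $N-1$, with $\omega,\omega^\star$ increased by $\ell_N$, times
\[
\frac{(a_N+1)_{\ell_N}(a_N+2t+1)_{\ell_N}}{(\omega+1)_{\ell_N}(\omega^\star+1)_{\ell_N}}\,.
\]
By induction and \eqref{eq:kappaP}, $P$ has the factorization \eqref{eq:strings} with these $\gamma_p$ and $\ell_p$. The general position constraint of \cite{CGT} prevents two strings from merging, so this factorization gives $B$.
\end{exam}

\section{A polynomial model}\label{sec:model}

\subsection{Two difference operators}
Put $y=[z]^2$ and $\cP=\CC[y]$, and write $\hat f(z)=f([z]^2)$. Let $\mathcal R$ be $\CC[z]$ if $q=1$ and $\CC[q^{\pm2z}]$ otherwise. Its even part is $\cP$ and its odd part is $[2z]\cP$. Each $a\in\mathcal R$ therefore defines an operator on $\cP$,
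\[
\nabla_af=\frac{a(z)\hat f(z+\hf)-a(-z)\hat f(z-\hf)}{[2z]}\,.
\]
Let $\alpha(z)=[z+\hf+t]B(z)$ and $\beta(z)=q^{z+1/2}B(z)$. The leading terms are
\begin{equation}\label{eq:lead}
\begin{aligned}
\nabla_1y^n&=[n]y^{n-1}+\cdots,&\nabla_\alpha y^n&=[\omega+n+1]y^{N+n}+\cdots,\\
\nabla_{q^z[z+t]}y^n&=q^{t+n}y^n+\cdots,\quad&\nabla_\beta y^n&=q^{s+n+1/2}y^{N+n}+\cdots.
\end{aligned}
\end{equation}
Define $D=\nabla_\alpha\nabla_1$ and $D^\star=-\nabla_\beta\nabla_{q^z[z+t]}$. With $\varrho(z)=B(z)/([2z][2z+1])$, they read
\begin{equation}\label{eq:D}
\begin{aligned}
Df&=\varrho(z)[z+\hf+t]\big(\hat f(z+1)-\hat f(z)\big)+(z\to-z)\,,\\
D^\star f&=-\varrho(z)\big(q^{2z+1}[z+\hf+t]\hat f(z+1)+[z+\hf-t]\hat f(z)\big)+(z\to-z)\,.
\end{aligned}
\end{equation}
\textbf{A prime denotes the substitution $t\to-t$, and a bar the substitution $q\to q^{-1}$.} The first exchanges $\theta_x$ and $\theta^\star_x$. Neither changes $B$.

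\begin{prop}\label{pr:one}
(i) For $f,h\in\cP$,
\[
hDf-fDh\in\nabla_\alpha\cP\,,\qquad hD^\star f-f\bar D^\star h\in\nabla_\alpha\cP\,,\qquad hD^\star f-fD'h\in\nabla_\beta\cP\,.
\]
(ii) Let $(c_0,c_1,c_2)=\big(2,(q-q^{-1})^2,q^2-1\big)/(q+q^{-1})$. Modulo operators of multiplication by polynomials of degree at most $N$,
\[
D^\star\equiv-(c_0+c_1y)D-c_2[D,y]\,,\qquad D\equiv-(\bar c_0+\bar c_1y)D^\star-\bar c_2[D^\star,y]\,.
\]
If $q=1$, one also has $[[D,y],y]-2[D,y]+D\equiv4yD+2y^{N+1}$.
\end{prop}
\begin{proof}
(i) For $a\in\mathcal R$, define $J_a\in\cP$ by
\[
J_a=\frac{a(z)\hat f(z+\hf)\hat h(z-\hf)-a(-z)\hat f(z-\hf)\hat h(z+\hf)}{[2z]}\,.
\]
By \eqref{eq:D}, the three expressions equal $\nabla_\alpha J_1$, $-\nabla_\alpha J_{q^{2z}}$ and $-\nabla_\beta J_{q^z[z+t]}$.

(ii) Commuting with $y$ multiplies the coefficient of $\hat f(z+1)$ by $[2z+1]$, and $q^{2z+1}=c_0+c_1y+c_2[2z+1]$. So the shift terms agree in each relation, and the difference of the two sides is multiplication by its value on $1$. By \eqref{eq:lead}, this value has degree at most $N$ in the first relation. In the second, its coefficient of $y^{N+1}$ is a multiple of $\bar c_1+(q^2-1)\bar c_2=0$. In the third, the left side sends $1$ to $\alpha(z)(2z-1)/(2z)+(z\to-z)=2y^{N+1}+\cdots$.
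\end{proof}

\subsection{Commuting operators on symmetric polynomials}
Let $\Lambda$ be the ring of symmetric polynomials in $y_1,\dots,y_N$, and put
\[
G(u)=\prod_{p=1}^N(u-y_p)=u^N+g_1u^{N-1}+\dots+g_N\,,\qquad\Delta=\prod_{p<r}(y_r-y_p)\,.
\]
Let $\Lambda_x$ consist of the elements of degree at most $x$ in each $y_p$. These are the polynomials of total degree at most $x$ in $g_1,\dots,g_N$. We identify $\tau\in\CC^N$ with the polynomial $\sum_k\tau_ky^{N-k}$.

For an operator $X$ on $\cP$, let $X_p$ be its action on the variable $y_p$. The polynomials symmetric in $y_2,\dots,y_N$ form a free $\Lambda$-module with basis $1,y_1,\dots,y_1^{N-1}$. Hence there are unique operators $S_k(X)$ on $\Lambda$ such that
\begin{equation}\label{eq:S}
X_pF=\sum_{k=1}^Ny_p^{N-k}\,S_k(X)F\qquad(F\in\Lambda,\ 1\le p\le N)\,.
\end{equation}
With $S_{N+1}=0$, the definition gives at once
\begin{equation}\label{eq:rules}
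\begin{gathered}
S_k(\tau)=\tau_k\,,\qquad S_k(y^N)=-g_k\,,\\
S_k(yX)=S_{k+1}(X)-g_kS_1(X)\,,\qquad S_k([X,y])=[g_1,S_k(X)]\,.
\end{gathered}
\end{equation}

\begin{prop}\label{pr:S}
(i) The $S_k(X)$ commute, and $[S_j(X),g_k]=[S_k(X),g_j]$.

(ii) If $X$ raises degrees by at most $N-1+e$, with $e\geq0$, then $S_k(X)\Lambda_x\subseteq\Lambda_{x+e}$. Moreover $S_1(D)$ acts on $\Lambda_x/\Lambda_{x-1}$ as $\theta_x=[x][x+\omega]$, for all $x\geq0$.
\end{prop}
\begin{proof}
(i) The relation $X_pX_r=X_rX_p$ gives $\sum_{j,k}y_p^{N-j}y_r^{N-k}[S_j(X),S_k(X)]F=0$ for $p\ne r$. For $p=r$ this holds by antisymmetry. Inverting two Vandermonde matrices proves the first claim. The second is the first applied to $X+y^N$.

(ii) Let $y_1\to\infty$ in Lagrange's formula
\[
\sum_ku^{N-k}S_k(X)F=\sum_p\prod_{r\ne p}\frac{u-y_r}{y_p-y_r}\,X_pF\qquad(F\in\Lambda_x)\,.
\]
The term $p=1$ is $O(y_1^{x+e})$ and the others are $O(y_1^x)$. For $X=D$, take the coefficient of $u^{N-1}$. The term $p=1$ is then $\theta_xF+O(y_1^{x-1})$ by \eqref{eq:lead}, and the others are $O(y_1^{x-1})$.
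\end{proof}

Let now $Z$ be an operator with $Zy^n=l_ny^{N+n}+\cdots$ and $l_n\neq0$ for all $n$. Then $1,y,\dots,y^{N-1}$ is a basis of $\cP/Z\cP$. With $\lambda_1,\dots,\lambda_N$ the dual basis, define
\[
L_Z(F)=(\lambda_1\otimes\dots\otimes\lambda_N)(\Delta F)\,,\qquad\text{so that}\quad L_Z(1)=1\,.
\]
Since $\Delta F$ is antisymmetric, any linear forms $\mu_p$ vanishing on $Z\cP$ satisfy
\begin{equation}\label{eq:anti}
(\mu_1\otimes\dots\otimes\mu_N)(\Delta F)=\det\big(\mu_p(y^{k-1})\big)\,L_Z(F)\,.
\end{equation}
For $Q=\prod_{k=1}^m(y-u_k)$ put $F_Q=\prod_kG(u_k)=(-1)^{Nm}\prod_pQ(y_p)$ and $\Phi_Z(Q)=L_Z(F_Q)$. This number is a polynomial in the coefficients of $Q$.

\begin{prop}\label{pr:L}
(i) One has $L_Z\circ S_k(Z)=0$. If $hXf-fYh\in Z\cP$ for all $f,h$, then $L_Z(H\,S_k(X)F)=L_Z(F\,S_k(Y)H)$ for all $F,H\in\Lambda$.

(ii) One has
\begin{equation}\label{eq:det}
\Phi_Z(Q)=\frac{\det_{1\le j,k\le m}\big((Zy^{j-1})(u_k)\big)}{l_0\cdots l_{m-1}\prod_{j<k}(u_k-u_j)}\,.
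\end{equation}
\end{prop}
\begin{proof}
(i) By Cramer's rule, $\Delta S_k(X)=\sum_pm_{kp}X_p$, where the polynomial $m_{kp}$ depends neither on $X$ nor on $y_p$. In both identities the $p$-th term is killed by $\lambda_p$.

(ii) The product $\Delta F_Q\prod_{j<k}(u_k-u_j)$ is the Vandermonde determinant in $y_1,\dots,y_N,u_1,\dots,u_m$. Write it with the monic polynomials $1,\dots,y^{N-1}$ and $Zy^n/l_n$, $0\le n<m$. Applying $\lambda_p$ to the row of $y_p$ turns that row into the $p$-th unit vector.
\end{proof}

We now set
\[
A_k=S_k(D)\,,\qquad A_k^\star=S_k(D^\star)\,,\qquad L=L_{\nabla_\alpha}\,,\qquad M=L_{\nabla_\beta}=L_{D^\star}\,.
\]
The functional $L$ exists by \eqref{eq:wlog}, and $M$ does not depend on $t$. Propositions \ref{pr:one}(i) and \ref{pr:L}(i) give
\begin{align}
L(H\,A_kF)&=L(F\,A_kH)\,,&L(H\,A^\star_kF)&=L(F\,\bar A_k^\star H)\,,\label{eq:adjL}\\
M(H\,A^\star_kF)&=M(F\,A_k'H)\,,&M(H\,A_kF)&=M(F\,A_k^{\star\prime}H)\,.\label{eq:adjM}
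\end{align}
We also have
\begin{equation}\label{eq:on1}
A_k1=0\,,\qquad A_k^\star1=q^{\omega+1}g_k+\text{const}\,.
\end{equation}
By \eqref{eq:wlog} the $\theta_x$, $x\geq0$, are distinct. So $\Lambda_x=\cE_0\oplus\dots\oplus\cE_x$, where $\cE_x=\ker(A_1-\theta_x)$ and $\cE_0=\CC$. By \eqref{eq:adjL}, $L$ is the projection onto $\cE_0$.

\begin{prop}\label{pr:cyc}
(i) The map $f\mapsto f(\bA^\star)1$ is a bijection from the polynomials in $N$ variables of total degree at most $x$ onto $\Lambda_x$. Its inverse sends $F$ to the function $\tau\mapsto L_{D^\star-\tau}(F)$.

(ii) The vector $1$ generates $\Lambda$ under the two operators $A_1,A_1^\star$.
\end{prop}
\begin{proof}
(i) The image lies in $\Lambda_x$ by Proposition \ref{pr:S}(ii). Proposition \ref{pr:L}(i) gives $L_{D^\star-\tau}(f(\bA^\star)1)=f(\tau)$. So the map is injective, and the dimensions agree.

(ii) Let $\fA_k$ be the algebra generated by the $A_j,A_j^\star,g_j$ with $j\le k$. We first show that $A_1$ and $A_1^\star$ generate $\fA_1$. For $q=1$ we have $D+D^\star=D^\star1$, so
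\begin{equation}\label{eq:sum}
A_k+A_k^\star=g_k+\text{const}\,,
\end{equation}
which suffices.

Let $q\ne1$. Write $y_p=[z_p]^2$ and $z_{-p}=-z_p$, and put
\[
X_j=\frac{\varrho(z_j)[z_j+\hf+t]}{\prod_{r\ne p}(y_p-y_r)}\,e^{\partial_{z_j}}\qquad(j=\pm p)\,.
\]
Choose two constants $z_\pm$ with $q^{2z_\pm+1}=\pm1$. The coefficient of $\hat f(z)$ in $Df$ is a rational function of $y$, with at most simple poles, located at $[z_\pm]^2$. Its polynomial part is $-\vartheta y^{N-1}+\cdots$, where $\vartheta=(q^\omega+q^{-\omega})/(q-q^{-1})^2$. The coefficient of $\hat f(z)$ in $D^\star f$ is obtained by $t\to-t$, which multiplies the two residues by $\mp1$. Hence, for suitable constant multiples $X_\pm$ of $1/G([z_\pm]^2)$,
\[
A_1+\vartheta=\sum_jX_j\,,\qquad A_1^\star+\vartheta'=-\sum_jq^{2z_j+1}X_j\,,\qquad j\in\{\pm1,\dots,\pm N,+,-\}\,.
\]
For $j=\pm p$ and any index $k\ne\pm p$, factoring the differences of squares gives
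\[
[z_j-z_k+1]\,X_jX_k+[z_k-z_j+1]\,X_kX_j=0\,.
\]
Now expand
\[
Y=q(A_1^\star+\vartheta')(A_1+\vartheta)-q^{-1}(A_1+\vartheta)(A_1^\star+\vartheta')\,.
\]
The terms with such indices $j,k$ cancel in pairs. The terms with $j=k=\pm p$ vanish because $X_jq^{2z_j}=q^{2z_j+2}X_j$. No shift remains, so $Y$ is multiplication by $Y1$. By \eqref{eq:on1},
\[
Y1=q^{\omega+1}\big(q\vartheta-q^{-1}(\theta_1+\vartheta)\big)g_1+\text{const}=\frac{q+q^{-1}}{q-q^{-1}}\,g_1+\text{const}\,.
\]
This proves the claim on $\fA_1$.

Next let $1\le k<N$. Put $\nu=0$ if $q\ne1$ and $\nu=\hf$ if $q=1$. Apply $S_k$ to Proposition \ref{pr:one}(ii), using \eqref{eq:rules} and, for $q=1$, \eqref{eq:sum}. This shows that $A_{k+1}-\nu g_{k+1}$ and $A^\star_{k+1}-\nu g_{k+1}$ lie in $\fA_k$. For $j\le k$, Proposition \ref{pr:S}(i) then gives
\[
[A_j,g_{k+1}]=[A_{k+1}-\nu g_{k+1},\,g_j]\in\fA_k\,,
\]
and likewise for $A_j^\star$. So $[\fA_k,g_{k+1}]\subseteq\fA_k$. Also $g_{k+1}1\in\fA_k1$ by \eqref{eq:on1}, since $q^{\omega+1}\ne\nu$. Thus $\fA_k1$ is stable under $g_{k+1}$, and therefore under $\fA_{k+1}$. We conclude that $\fA_11=\fA_N1=\Lambda$.
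\end{proof}

\subsection{Realization of the pair}
Consider the ideal $I=\{F\in\Lambda\mid M(F\Lambda)=0\}$. It does not depend on $t$, and $1\notin I$. By \eqref{eq:adjM} it is stable under all $A_k$ and $A_k^\star$. On $W=\Lambda/I$ the form $M(FH)$ is nondegenerate. For this form, $A_k^\star$ and $A_k$ are the transposes of $A_k'$ and $A_k^{\star\prime}$.

\begin{theo}\label{th:model}
The pair $(A,A^\star)$ is isomorphic to $(A_1,A_1^\star)$ acting on $W$. Each $A_k^\star$ is block tridiagonal on the eigenspaces of $A_1$, and each $A_k$ is block tridiagonal on those of $A_1^\star$.
\end{theo}
\begin{proof}
\emph{Step 1: the spectra.} We claim that $\prod_{x=0}^d(A_1-\theta_x)$ maps $\Lambda$ into $I$. This condition is closed in $\gamma_1,\dots,\gamma_N$. So we may assume that the numbers $y_{p,n}=[\gamma_p+n]^2$, $0\le n\le\ell_p$, are all distinct. Put
\[
\phi_p=\prod_{n=0}^{\ell_p}(y-y_{p,n})\,,\qquad\psi_p=\prod_{k=1}^{\ell_p}\big(y-[\gamma_p+k-\hf]^2\big)\,.
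\]
Since $[z+\gamma_p][z-\gamma_p-\ell_p]\hat\psi_p(z+\hf)=\hat\phi_p(z)$, the operator $\nabla_\beta$ induces a map $\cP/(\psi_p)\to\cP/(\phi_p)$. By dimension it is not onto. So some nonzero combination $\mu_p$ of the evaluations at $y_{p,0},\dots,y_{p,\ell_p}$ vanishes on $\nabla_\beta\cP$.

The $\mu_p$ are independent. By \eqref{eq:anti}, $M$ is a combination of the evaluations at the points $(y_{1,n_1},\dots,y_{N,n_N})$, so $I$ contains every $F$ vanishing at these points. The elements $\prod_p\prod_{k<m_p}G(y_{p,k})$ with $0\le m_p\le\ell_p$ lie in $\Lambda_d$, and their values at these points form an invertible triangular matrix. Hence $\Lambda=\Lambda_d+I$, and the claim follows.

Thus $W$ is finite-dimensional and $A_1$ is diagonalizable on it, with eigenvalues among $\theta_0,\dots,\theta_d$. By transposition, the same holds for $A_1^\star$ and the $\theta_i^\star$. Since $I$ is $A_1$-stable and $1\notin I$, we have $L(I)=0$. Write $L_t$ for $L$, and define $\Omega_t\in W$ by $M(\Omega_tF)=L_t(F)$. Then, on $W$,
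\begin{equation}\label{eq:E0}
E_0F=L(F)\,1\,,\qquad E_0^\star F=M(F)\,\Omega_{-t}\,.
\end{equation}

\emph{Step 2: the numbers $\zeta_n$.} Denote by $\tilde\zeta_n$ and $\tilde\kappa(t)$ the traces of Section \ref{sec:td} computed on $W$. Put $F_n(t)=\prod_{k=0}^{n-1}(A_1^\star-\theta_k^\star)1\in\Lambda_n$. By \eqref{eq:adjM} and Proposition \ref{pr:S}(ii),
\begin{equation}\label{eq:Fn}
M\big(F_n(t)\Lambda_{n-1}\big)=0\qquad\text{for every }t\,.
\end{equation}
By \eqref{eq:E0} and \eqref{eq:adjM}, $\tilde\zeta_n=(-1)^n\theta^\star_1\cdots\theta_n^\star\,L'(F_n(-t))$. This constant equals $\prod_{k=1}^n(A_1'-\theta_k^\star)F_n(-t)$. Applying $M$, then \eqref{eq:adjM} and \eqref{eq:Fn}, gives $\tilde\zeta_n=M(F_n(t)F_n(-t))$.

The identity $q^z[z+t]=q^tq^z[z]+[t]$ shows that $A_1^\star-q^tA_1^\star|_{t=0}$ preserves each $\Lambda_x$. Hence $F_n(t)\equiv q^{nt}F_n(0)$ modulo $\Lambda_{n-1}$, and $\tilde\zeta_n=M(F_n(0)^2)$ does not depend on $t$. By \eqref{eq:kappa}, the function $\tilde\kappa(t)=M(\Omega_t\Omega_{-t})$ is rational in $[t]^2$ and equals $1$ at infinity.

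Let $t$ be generic, with $B$ fixed. Put $c=t+\hf$ and $G_c=G([c]^2)$. Showing the dependence of $\alpha$ on $t$, one has
\[
(y-[c]^2)\,\nabla_{\alpha_{t+1}}f=\nabla_{\alpha_t}\big((y-[t+1]^2)f\big)\,.
\]
So \eqref{eq:anti} gives $L_t(G_cF)=L_t(G_c)L_{t+1}(F)$, and \eqref{eq:det} gives $L_t(G_c)=B(c)/[s+c]$. Using this for $t$ and for $-t-1$, we get
\[
G_c\,\Omega_t=\frac{B(c)}{[s+c]}\,\Omega_{t+1}\,,\qquad G_c\,\Omega_{-t-1}=\frac{B(-c)}{[s-c]}\,\Omega_{-t}\,.
\]
Computing $M(G_c\Omega_t\Omega_{-t-1})$ in two ways yields
\[
\frac{\tilde\kappa(t+1)}{\tilde\kappa(t)}=\frac{B(-c)\,[s+c]}{B(c)\,[s-c]}\,.
\]
By \eqref{eq:ratio}, the right side of \eqref{eq:kappaP} satisfies the same recurrence. It also equals $1$ at infinity. A rational function of $[t]^2$ of period $1$ in $t$ is constant, so the two functions coincide. The products in \eqref{eq:P} have distinct degrees, and therefore $\tilde\zeta_n=\zeta_n$. For the given value of $t$ we obtain $\tilde\kappa(\pm t)=\kappa\ne0$.

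\emph{Step 3: irreducibility.} Let $W_0\neq0$ be stable under $A_1$ and $A_1^\star$. If $M(W_0)=0$, then \eqref{eq:adjM} and the primed Proposition \ref{pr:cyc}(ii) give $M(W_0\Lambda)=0$, which is impossible. By \eqref{eq:E0}, $W_0$ therefore contains $\Omega_{-t}$ and $E_0\Omega_{-t}=\kappa\,1$. Proposition \ref{pr:cyc}(ii) gives $W_0=W$.

\emph{Step 4: tridiagonality.} By \eqref{eq:adjL}, the radical of the form $L(FH)$ on $W$ is stable under $A_1$ and $A_1^\star$, so it is zero. The eigenspaces of $A_1$ are orthogonal for this form. The operator $g_k$ is symmetric and maps $\Lambda_x$ into $\Lambda_{x+1}$, so it is block tridiagonal. The $A_k$ are block diagonal. By Proposition \ref{pr:one}(ii) and \eqref{eq:rules}, $A_k^\star$ is a linear combination of $1,g_k,A_k,A_{k+1},g_kA_1$ and $[g_1,A_k]$, so it is block tridiagonal. The same result for $-t$, transposed, is the statement on $A_k$.

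Finally, $M(F_d(t)F_d(-t))=\zeta_d\neq0$ shows that $\theta_d^\star$ and $\theta_d$ occur as eigenvalues. By irreducibility no intermediate eigenvalue is missing. So $W$ carries a tridiagonal pair with the same $\theta_x,\theta_i^\star,\zeta_n$ as $\cV$, and Theorem \ref{th:known} applies.
\end{proof}

We identify $\cV$ with $W$ and write $V(F)$ for the class of $F$. Put $v=V(1)$ and normalize the invariant form by $\langle v,v\rangle=1$.

\begin{prop}\label{pr:sym}
All the $A_k$ and $A_k^\star$ are symmetric for the invariant form.
\end{prop}
\begin{proof}
Every vector has the form $f(\bA^\star)v$. The rule $\big(f(\bA^\star)v,h(\bA^\star)v\big)=L\big((fh)(\bA^\star)v\big)$ defines a nonzero symmetric form, for which the $A_k^\star$ are symmetric. If $\deg f<x$, tridiagonality gives $E_0f(\bA^\star)\cV_x=0$. By Proposition \ref{pr:cyc}(i), $\cV_x$ is thus orthogonal to $\cV_0+\dots+\cV_{x-1}$. So $A$ is symmetric as well, and the form is the invariant one. The same argument for $-t$, that is, on the dual space, treats the $A_k$.
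\end{proof}

Define a second surjection $V^\star:\Lambda\to\cV$ by
\begin{equation}\label{eq:Vstar}
\langle V(F),V^\star(H)\rangle=M(FH)\,,
\end{equation}
and put $v^\star=V^\star(1)$. By \eqref{eq:adjM} and Proposition \ref{pr:sym},
\[
A_k^\star V^\star(H)=V^\star(A_k'H)\,,\qquad A_kV^\star(H)=V^\star(A_k^{\star\prime}H)\,.
\]
So exchanging $A$ and $A^\star$ amounts to replacing $V$ by $V^\star$ and $t$ by $-t$.

\section{Explicit diagonalization}\label{sec:diag}

\subsection{Eigenvectors}
For $0\le x\le d$, consider the Heine--Stieltjes equation
\begin{equation}\label{eq:HS}
DQ=\tau Q\,,\qquad Q\ \text{monic of degree }x\,,\quad\tau\in\CC^N\,.
\end{equation}
It forces $\tau_1=\theta_x$. Let $\cO_x$ be the commutative algebra generated by the coefficients of $Q$ and $\tau$, subject to \eqref{eq:HS}. A linear form $\xi$ on $\cO_x$ can be applied to any polynomial expression in these coefficients. Evaluation at a solution is such a form, and multiple solutions contribute derivatives as well.

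\begin{prop}\label{pr:eig}
(i) The common eigenvectors of the $A_k$ in $\cE_x$ are the multiples of the $F_Q$, where $Q$ solves \eqref{eq:HS}. One has $A_kF_Q=\tau_kF_Q$, and $\tau$ determines $Q$.

(ii) The space $\cE_x$ consists of the elements $\xi(F_Q)$, where $\xi$ is a linear form on $\cO_x$.
\end{prop}
\begin{proof}
We allow coefficients in a commutative algebra $\cB$, with $\tau_1=\theta_x$. By \eqref{eq:S}, the equations $A_kF=\tau_kF$ are equivalent to $D_pF=\tau(y_p)F$ for all $p$. They hold for $F=F_Q$ if $Q$ solves \eqref{eq:HS}.

Conversely, suppose that $Df=\tau f$ with $f=\sum_{j\le x}f_jy^j$. The coefficient of $y^{N-1+j}$ expresses $(\theta_j-\theta_x)f_j$ through $f_{j+1},\dots,f_x$. So $f=f_xQ$ for a monic $Q$ depending only on $\tau$. Apply this in each variable to a solution $F\in\cB\otimes\Lambda_x$. We get $F=\varepsilon(F)\prod_pQ(y_p)$, where $\varepsilon$ is the coefficient of $(y_1\cdots y_N)^x$. If $\varepsilon(F)$ is invertible, $Q$ solves \eqref{eq:HS}. Taking $\cB=\CC$ proves (i), and taking $\cB=\cO_x$ shows that $\xi(F_Q)\in\cE_x$.

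Now let $\cB$ be the algebra generated by the $A_k$ on $\cE_x$. Put $\xi_H(b)=\varepsilon(bH)$ for $H\in\cE_x$ and $b\in\cB$. The kernel of $H\mapsto\xi_H$ is $\cB$-stable and contains no common eigenvector, so it is zero. If $\xi_H(b)=0$ for all $H$, then $b\,\cE_x$ lies in this kernel, so $b=0$. The pairing is therefore perfect, and there is a unique $F\in\cB\otimes\cE_x$ with $\xi_H(F)=H$ for all $H$. Applying the $\xi_H$ shows that $(1\otimes A_k)F=(A_k\otimes1)F$ and $\varepsilon(F)=1$. So $F=\pm F_Q$ for a solution of \eqref{eq:HS} over $\cB$. Pulling $\pm\xi_H$ back to $\cO_x$ gives $H=\xi(F_Q)$.
\end{proof}

\begin{prop}\label{pr:nonzero}
For a solution of \eqref{eq:HS}, $V(F_Q)\ne0$ if and only if $M(F_Q)\neq0$. Moreover $\dim\cV_1=N$.
\end{prop}
\begin{proof}
Write $H\in\Lambda$ as $f(\bA^{\star\prime})1$. Then $M(F_QH)=f(\tau)M(F_Q)$ by \eqref{eq:adjM}, which proves the first claim.

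We have $\dim\cE_1=N$. If $\cE_1\cap I\ne0$, this space contains a common eigenvector $G([z_0]^2)$. As $I$ does not depend on $t$, this element is killed by $L_t$ for generic $t$. By \eqref{eq:det}, the function $\big(B(z)[c+z]-B(-z)[c-z]\big)/[2z]$ then vanishes at $z_0$ for all $c$. If $[2z_0]\ne0$, the values $c=\pm z_0$ give $B(\pm z_0)=0$. If $[2z_0]=0$, the derivative of $B(z)[c+z]$ vanishes at $z_0$ for all $c$, so $z_0$ is a double zero of $B$. Both cases contradict Proposition \ref{pr:red}.
\end{proof}

\subsection{Diagonalizability}
Call the pair \emph{regular} if the $A_k$ and the $A_k'$ are diagonalizable on $\Lambda_d$. The $A_k$ and $A_k^\star$ are then diagonalizable on $\cV$.

\begin{prop}\label{pr:gen}
(i) Fix $q$ and $\ell_1,\dots,\ell_N$. The pair is regular for all $(s,t,\gamma_1,\dots,\gamma_N)$ outside a proper analytic subset.

(ii) If $q=1$ and $A,A^\star$ are real symmetric matrices, so are all the $A_k$ and $A_k^\star$.
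\end{prop}
\begin{proof}
(i) It suffices to find one value of the parameters, admissible or not, at which a combination of the $A_k$ has simple spectrum on $\Lambda_d$. Indeed its discriminant is an entire function of the parameters, and $t\to-t$ takes care of the $A_k'$.

Take $s+d=t+\hf=R$ and $\gamma_p=R+r_p-\ell_p$, with generic $r_p$. Let $R\to\infty$, in such a way that $q^R\to\infty$ if $q\neq1$. Substitute $z\to R+z$ and use the variable $(y-[R]^2)/[2R]$, which tends to $q^z[z]$. This affine change of variable preserves the span of the $A_k$. By \eqref{eq:D}, $D/[2R]^N$ tends to a nonzero multiple of the operator
\[
D_\infty:\ f(z)\mapsto q^{-2z}\Big(\prod_pq^z[z-r_p]\Big)\big(f(z+1)-f(z)\big)
\]
on polynomials in $q^z[z]$. For integers $m_p\geq0$, the polynomial $Q=\prod_p\prod_{k=0}^{m_p-1}q^z[z-r_p+k]$ satisfies
\[
\frac{D_\infty Q}{Q}=q^{-2z}\Big(\prod_pq^{z+m_p}[z-r_p+m_p]-\prod_pq^z[z-r_p]\Big)\,.
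\]
The right sides are distinct polynomials in $q^z[z]$ of degree less than $N$. The tuples with $\sum_pm_p\le d$ thus give $\binom{N+d}{d}=\dim\Lambda_d$ distinct joint eigenvalues of the limit operators. So some combination of the $A_k$ has simple spectrum for large $R$.

(ii) Here $s$, $t$ and $P$ are real, so $B$ is real by Proposition \ref{pr:red}. The model is then defined over $\mathbb R$. The isomorphism of Theorem \ref{th:model} solves real linear equations, so it can be taken real. Proposition \ref{pr:sym} completes the proof.
\end{proof}

\section{Change of basis and orthogonal polynomials}\label{sec:cob}

Put $\Phi=\Phi_{\nabla_\beta}$ and $\Psi=\Phi_{\nabla_\alpha}$. If $Q$ has roots $u_k=[z_k]^2$, $1\le k\le m$, then \eqref{eq:det} reads
\begin{equation}\label{eq:Phi}
\Phi(Q)=\frac{q^{-ms-m^2/2}}{\prod_{j<k}(u_k-u_j)}\ \det_{1\le j,k\le m}\left(\frac{\beta(z_k)[z_k+\hf]^{2j-2}-\beta(-z_k)[z_k-\hf]^{2j-2}}{[2z_k]}\right).
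\end{equation}
To get $\Psi(Q)$, replace $\beta$ by $\alpha$ and the power of $q$ by $1/([\omega+1]\cdots[\omega+m])$. We also define a polynomial of total degree $m$ in $\tau^\star\in\CC^N$:
\begin{equation}\label{eq:pQ}
p_Q(\tau^\star)=\Phi_{D^\star-\tau^\star}(Q)=\frac{\det_{1\le j,k\le m}\big(\tau^\star(u_k)u_k^{j-1}-(D^\star y^{j-1})(u_k)\big)}{q^{m(\omega+m)}\prod_{j<k}(u_k-u_j)}\,.
\end{equation}
Note that $p_Q(0)=\Phi(Q)$. From now on $Q$ refers to \eqref{eq:HS}. Likewise $Q^\star$ refers to the equation $D'Q^\star=\tau^\star Q^\star$ in degree $i$, with algebra $\cO'_i$.

\begin{theo}[\textbf{Overlaps for an arbitrary pair}]\label{th:all}
Let $(A,A^\star)$ be any tridiagonal pair of Racah or $q$-Racah type. As $\xi$ and $\xi^\star$ run over the linear forms on $\cO_x$ and $\cO'_i$, the vectors
\[
V_\xi=\xi(p_Q)(\bA^\star)\,v\,,\qquad V^\star_{\xi^\star}=\xi^\star(p'_{Q^\star})(\bA)\,v^\star
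\]
run over $\cV_x$ and $\cV_i^\star$. Their overlaps are
\begin{equation}\label{eq:overlap}
\langle V_\xi,V^\star_{\xi^\star}\rangle=(\xi\otimes\xi^\star)\,\Phi(QQ^\star)\,.
\end{equation}
The polynomial $\xi(p_Q)$ is orthogonal to all polynomials of degree less than $x$ for the functional $f\mapsto\tr(E_0f(\bA^\star))$. The same holds for $\xi^\star(p'_{Q^\star})$, with $i$ and $f\mapsto\tr(E^\star_0f(\bA))$.
\end{theo}
\begin{proof}
Proposition \ref{pr:cyc}(i) gives $F_Q=p_Q(\bA^\star)1$ identically in the coefficients of $Q$. So $V_\xi=V(\xi(F_Q))$, and these vectors fill $\cV_x$ by Proposition \ref{pr:eig}(ii). In the same way the vectors $V^\star_{\xi^\star}=V^\star(\xi^\star(F_{Q^\star}))$ fill $\cV_i^\star$. Formula \eqref{eq:overlap} follows from \eqref{eq:Vstar} and $F_QF_{Q^\star}=F_{QQ^\star}$. If $\deg f<x$, then $E_0f(\bA^\star)V_\xi=0$ by tridiagonality, which is the stated orthogonality.
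\end{proof}

Suppose now that the $A_k$ and $A_k^\star$ are diagonalizable on $\cV$, as in either case of Proposition \ref{pr:gen}. Let $\Sigma,\Sigma^\star\subset\CC^N$ be their joint spectra. We say that $\tau$ has \emph{level} $x$ if $\tau_1=\theta_x$, and similarly for $\tau^\star$.

Both families are symmetric, and they have the cyclic vectors $v^\star$ and $v$ respectively. So the joint eigenspaces of each family are mutually orthogonal lines, none of which is orthogonal to the cyclic vector. There are thus unique joint eigenvectors with
\[
\langle V_\tau,v^\star\rangle=1\,,\qquad\langle v,V^\star_{\tau^\star}\rangle=1\,.
\]
These are our two bases. Define
\[
T(\tau,\tau^\star)=\langle V_\tau,V^\star_{\tau^\star}\rangle\,,\qquad w(\tau)=\frac1{\langle V_\tau,V_\tau\rangle}\,,\qquad w^\star(\tau^\star)=\frac1{\kappa\,\langle V^\star_{\tau^\star},V^\star_{\tau^\star}\rangle}\,,
\]
with $\kappa$ given by \eqref{eq:kappaP}.

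\begin{theo}[\textbf{Orthogonal change of basis}]\label{th:main}
Assume that the $A_k$ and $A_k^\star$ are diagonalizable on $\cV$. Let $\tau$ have level $x$ and $\tau^\star$ have level $i$.
\begin{itemize}
\item[(i)] The change of basis and its inverse are
\[
V^\star_{\tau^\star}=\sum_{\tau\in\Sigma}w(\tau)\,T(\tau,\tau^\star)\,V_\tau\,,\qquad
V_\tau=\kappa\sum_{\tau^\star\in\Sigma^\star}w^\star(\tau^\star)\,T(\tau,\tau^\star)\,V^\star_{\tau^\star}\,.
\]
\item[(ii)] The coefficients are orthogonal in both directions:
\[
\sum_{\tau}w(\tau)T(\tau,\tau^\star)T(\tau,\tilde\tau^\star)=\frac{\delta_{\tau^\star,\tilde\tau^\star}}{\kappa\,w^\star(\tau^\star)}\,,\qquad
\sum_{\tau^\star}w^\star(\tau^\star)T(\tau,\tau^\star)T(\tilde\tau,\tau^\star)=\frac{\delta_{\tau,\tilde\tau}}{\kappa\,w(\tau)}\,.
\]
\item[(iii)] The function $T(\tau,\cdot)$ on $\Sigma^\star$ is a polynomial of total degree $x$. The function $T(\cdot,\tau^\star)$ on $\Sigma$ is a polynomial of total degree $i$.
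\item[(iv)] For $1\le k\le N$, the function $\tau\mapsto\tau_kT(\tau,\tau^\star)$ is a linear combination of the $T(\cdot,\tilde\tau^\star)$ with $\tilde\tau^\star$ of level $i-1$, $i$ or $i+1$. The same holds with the two arguments exchanged.
\item[(v)] If the pair is regular, $\Sigma$ and $\Sigma^\star$ correspond bijectively to the solutions $Q$ and $Q^\star$ on which $\Phi$ does not vanish, and
\begin{gather}
T(\tau,\tau^\star)=\frac{\Phi(QQ^\star)}{\Phi(Q)\,\Phi(Q^\star)}=\frac{p_Q(\tau^\star)}{p_Q(0)}=\frac{p'_{Q^\star}(\tau)}{p'_{Q^\star}(0)}\,,\label{eq:T}\\
w(\tau)=\frac{\Phi(Q)\,\bar\Phi(Q)}{\Psi(Q^2)}\,,\qquad w^\star(\tau^\star)=\frac{\Phi(Q^\star)\,\bar\Phi(Q^\star)}{\Psi'(Q^{\star2})}\,.\label{eq:w}
\end{gather}
\end{itemize}
\end{theo}
\begin{proof}
Items (i) and (ii) are expansions in orthogonal bases. By Proposition \ref{pr:cyc}(i), $V_\tau=f(\bA^\star)v$ for some $f$ of degree $x$, and for none of smaller degree. Pairing with $V^\star_{\tau^\star}$ gives $T(\tau,\tau^\star)=f(\tau^\star)$. This and its mirror image prove (iii). For (iv), expand $A_kV^\star_{\tau^\star}$ by Theorem \ref{th:model} and pair with $V_\tau$.

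Let the pair be regular. Propositions \ref{pr:eig}(i) and \ref{pr:nonzero} give the bijections, together with
\[
V_\tau=V(F_Q)/\Phi(Q)\,,\qquad V^\star_{\tau^\star}=V^\star(F_{Q^\star})/\Phi(Q^\star)\,.
\]
The first equality of \eqref{eq:T} follows from \eqref{eq:Vstar}. The other two follow from the proof of (iii), where one can take $f=p_Q/\Phi(Q)$.

Let $\Pi_\tau$ be the joint spectral projector onto $V_\tau$. Since $\kappa=\tr(E_0E_0^\star)=1/\langle v^\star,v^\star\rangle$, we have $\tr(\Pi_\tau E_0^\star)=\kappa\,w(\tau)$. The $A_k$ are also symmetric for the nondegenerate form $L(FH)$ on $W$. So $\Pi_\tau F=F_Q\,L(F_QF)/\Psi(Q^2)$, and \eqref{eq:E0} gives
\[
\tr(\Pi_\tau E_0^\star)=\Phi(Q)\,L(F_Q\Omega_{-t})/\Psi(Q^2)\,.
\]
Now $F_Q=\bar p_Q(\bar\bA^\star)1$, and $A_k^\star\Omega_{-t}=0$ because $\Omega_{-t}$ is a multiple of $v^\star$. By \eqref{eq:adjL},
\[
L(F_Q\Omega_{-t})=\bar p_Q(0)\,L(\Omega_{-t})=\kappa\,\bar\Phi(Q)\,.
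\]
This proves the formula for $w$. Likewise $\kappa\,w^\star(\tau^\star)=\tr(\Pi^\star_{\tau^\star}E_0)$, and by transposition this is the same trace in the model with parameter $-t$.
\end{proof}

For a real symmetric pair of Racah type, Proposition \ref{pr:gen}(ii) shows that the nodes are real and the weights are positive. For $N=1$ there is only $A_1=A$, and $T$ is the matrix of Racah or $q$-Racah polynomials of Leonard's theorem.

\begin{exam}
Let $q=1$ and write $B(z)=B_0(y)+zB_1(y)$. At level one, $Q=y-u$ and $Q^\star=y-u^\star$, where $u$ and $u^\star$ are roots of $B_0+(\hf+t)B_1$ and $B_0+(\hf-t)B_1$ respectively. For a regular pair and $u\ne u^\star$, formula \eqref{eq:T} reduces, for every $N$, to
\[
T=1+\frac{\omega-\omega^\star}{u^\star-u}\,.
\]
\end{exam}

\begin{exam}
Take $q=1$, $\Bell=(1,1)$, $\omega=\omega^\star=0$ and $B(z)=(z+\frac52)(z^2-z-1)(z^2-z+1)$. Equation \eqref{eq:HS} has six solutions. Those with $\Phi(Q)\ne0$ are $1$, $y+2$, $y-\frac32$ and $y^2-\frac{11}6y-\frac{71}{48}$. In this order,
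\[
T=\begin{pmatrix}1&1&1&1\\1&15/22&1&3/11\\1&1&5/19&-5/19\\1&3/11&-5/19&-15/209\end{pmatrix},\qquad
w=w^\star=\Big(1,-\frac{176}{63},\frac{76}{35},-\frac{209}{45}\Big),
\]
and $\kappa=-15/64$. Item (ii) can be checked by hand.
\end{exam}

\section{No weights of product form}\label{sec:nogo}

Let $q=1$ and fix $\ell_1,\dots,\ell_N\geq1$. We view the pair of Example \ref{ex:CGT} over the field $K=\CC(\omega,\omega^\star,a_1,\dots,a_N)$. Call a nonzero element of $K$ \emph{factorized} if it is a quotient of products of polynomials of degree at most one. The weights of the Racah polynomials are factorized, and terminating hypergeometric sums such as those of \cite{CGT} lie in $K$.

\begin{theo}\label{th:nogo}
Let $N\ge2$. Let $T_{\mathbf i}(\mathbf x)$ be the coefficients of any eigenbasis of $A^\star$ in any eigenbasis of $A$. If they all lie in $K$, there are no factorized weights $w(\mathbf x)$ such that
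\[
\sum_{\mathbf x}w(\mathbf x)\,T_{\mathbf i}(\mathbf x)\,T_{\mathbf j}(\mathbf x)=0\qquad(\mathbf i\ne\mathbf j)\,.
\]
\end{theo}
\begin{proof}
\emph{Step 1: a quadratic form.} Suppose that such weights exist. The matrices of $A$ and $A^\star$ in the eigenbasis of $A$ have entries in $K$. The isomorphism with the model solves linear equations over $K$, so it can be taken over $K$. Both eigenbases are orthogonal for the form $\mathrm{diag}(w)$. This form is therefore proportional to the invariant one, which for $q=1$ is $L(FH)$ by \eqref{eq:adjL}. Divide by the weight attached to $\cV_0$. It follows that the restriction $C$ of $L(FH)$ to $\cE_1$ is equivalent over $K$ to a diagonal form with factorized entries. We show that this is false.

Use the affine coordinates $c=t+\hf$, $b_0$, $\gamma_1,\dots,\gamma_N$. Put $b_{2N+1}=c$ and $\sigma=\omega+1=c+b_0-d$, and write $\alpha=\prod_{j=0}^{2N+1}(z+b_j)=\alpha_0(y)+z\alpha_1(y)$. By \eqref{eq:det} with $m=1,2$, the Gram matrix of the basis $g_k-L(g_k)$ is the coefficient matrix of
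\[
C(u_1,u_2)=\frac1{\sigma(\sigma+1)}\left(\frac{\alpha_0(u_1)\alpha_1(u_2)-\alpha_0(u_2)\alpha_1(u_1)}{u_1-u_2}-\frac{\alpha_1(u_1)\alpha_1(u_2)}{\sigma}\right).
\]
The bracket is the Schur complement of the corner entry $\sigma$ in the B\'ezout matrix of $\alpha_0$ and $\alpha_1$. Up to sign, the determinant of that matrix is their resultant, which is $\pm\prod_{j<k}(b_j+b_k)$ by Orlando's formula \cite[Chapter XV]{Gan}. Hence
\begin{equation}\label{eq:detC}
\det C=\pm\frac{\prod_{0\le j<k\le2N+1}(b_j+b_k)}{\sigma^{N+1}(\sigma+1)^N}\,.
\end{equation}
On a hyperplane $b_j+b_k=0$, the factor $y-b_j^2$ comes out of $\alpha_0$ and $\alpha_1$. There,
\begin{equation}\label{eq:restr}
C(u_1,u_2)=(u_1-b_j^2)(u_2-b_j^2)\,\tilde C(u_1,u_2)\,,
\end{equation}
where $\tilde C$ is the form of dimension $N-1$ built from the remaining $2N$ numbers $b_m$.

\emph{Step 2: residues.} We use Springer's theorem \cite[Section VI.1]{Lam} for the order of vanishing along a hyperplane $\mathcal H$. In a diagonal form, the leading coefficients of the entries of even order and of odd order define two forms over $\CC(\mathcal H)$. The theorem says that their Witt classes do not depend on the diagonalization, and that the form is anisotropic if both of them are. Comparing dimensions gives the following.
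\begin{itemize}
\item[$(*)$] Suppose that $C$ has no pole along $\mathcal H$, that $\det C$ vanishes there to order $e\le1$, and that the nondegenerate part of $C|_{\mathcal H}$ is anisotropic. Then $C$ is anisotropic. In any diagonalization exactly $N-e$ entries have even order, and their leading coefficients diagonalize that nondegenerate part.
\end{itemize}
Take $\mathcal H=\{\gamma_{N-1}+\gamma_N=0\}$. Then $e=1$ by \eqref{eq:detC}. By \eqref{eq:restr}, the nondegenerate part is the form $C$ of the tuple $(\ell_1,\dots,\ell_{N-2},\ell_{N-1}+\ell_N)$. Induction from $N=1$ shows that $C$ is always anisotropic. It then follows from $(*)$ that a factorized diagonalization for $N$ yields one for $N-1$. So we may take $N=2$.

\emph{Step 3: two strings.} Let $C$ be equivalent to $\mathrm{diag}(f_1,f_2)$, where $f_1,f_2$ are squarefree products of polynomials of degree one. Up to squares,
\[
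\det C=\sigma\prod_{j=0}^4(c+b_j)\cdot\prod_{0\le j<k\le4}(b_j+b_k)\,.
\]
The last product is free of $c$ and has eight nonconstant, pairwise nonproportional factors. Let $\mathcal H$ be a hyperplane whose equation involves $c$, other than $\sigma=0$, $\sigma=-1$ and $c=-b_j$. On $\mathcal H$ the first six factors cannot cancel those eight. So $\det C|_{\mathcal H}$ is not a square and $C|_{\mathcal H}$ is anisotropic. By $(*)$, the only factors of $f_1f_2$ that can involve $c$ are therefore $\sigma$, $\sigma+1$ and the $c+b_j$.

Now fix $j\in\{0,\dots,4\}$ and apply $(*)$ to $c=-b_j$. One entry $f\in\{f_1,f_2\}$ is prime to $c+b_j$. By \eqref{eq:restr} and \eqref{eq:detC}, up to squares,
\[
f\big|_{c=-b_j}=(\sigma+1)\big|_{c=-b_j}\prod_{\substack{0\le k<m\le4\\ k,m\ne j}}(b_k+b_m)\,.
\]
Consider the four sums $b_k+b_m$ with $k\in\{1,2\}$ and $m\in\{3,4\}$. Up to sign they are
\[
\gamma_1+\gamma_2\,,\quad\gamma_1+\gamma_2+\ell_1+\ell_2\,,\quad\gamma_1-\gamma_2-\ell_2\,,\quad\gamma_1-\gamma_2+\ell_1\,.
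\]
On $c=-b_j$ the factors involving $c$ become $b_0-b_j-d$, $b_0-b_j-d+1$ or $b_k-b_j$. Since $\ell_1,\ell_2\ge1$, none of these is proportional to one of the four sums. Hence such a sum $b_k+b_m$ divides $f$ exactly when $j\notin\{k,m\}$. This shows that $f$ determines $j$. There are five values of $j$ and only two entries, a contradiction.
\end{proof}

\section{Outlooks}\label{sec:out}

We have treated the two families at the top of the classification. The degenerate kinds of types I and II (among them the Hahn and Krawtchouk limits of \cite{CGT}), type III, and roots of unity are not covered. Theorem \ref{th:nogo} is proved only for $q=1$. It concerns bilinear orthogonality with rational entries, and says nothing about Hermitian relations or about bases involving square roots.

Since both describe the same eigenspaces, the matrix of \cite{CGT} and the matrix $T$ differ by block diagonal factors on the left and on the right. Computing these factors would give the vectors $V_\tau$ in the split basis. It would also be useful to expand \eqref{eq:T} as a series that reduces term by term to the ${}_4F_3$ or ${}_4\phi_3$ sum when $N=1$.

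\appendix
\section{Notations}\label{sec:not}

\paragraph{Brackets.}
We set $q^z=e^{\eta z}$. The number $[z]$ satisfies $[z]^2-[u]^2=[z+u][z-u]$. A bracket with a comma is a commutator. The symbol $+(z\to-z)$ adds the preceding term with $z$ replaced by $-z$, and $e^{\partial_z}$ is the shift $z\mapsto z+1$. The Pochhammer symbol is $(a)_n=a(a+1)\cdots(a+n-1)$.

\paragraph{Tuples.}
We write $\bA=(A_1,\dots,A_N)$, $\bA^\star=(A^\star_1,\dots,A^\star_N)$ and $\Bell=(\ell_1,\dots,\ell_N)$. As in \cite{CGT}, $|\bn|_j^k=n_j+\dots+n_k$ and $|\bn|=|\bn|_1^N$.

\begin{thebibliography}{99}
\bibitem{Leo} D.~A. Leonard, \emph{Orthogonal polynomials, duality and association schemes}, SIAM J. Math. Anal. 13 (1982), 656--663.
\bibitem{Ter01} P. Terwilliger, \emph{Two linear transformations each tridiagonal with respect to an eigenbasis of the other}, Linear Algebra Appl. 330 (2001), 149--203.
\bibitem{ITT} T. Ito, K. Tanabe and P. Terwilliger, \emph{Some algebra related to $P$- and $Q$-polynomial association schemes}, in Codes and Association Schemes, Amer. Math. Soc. (2001), 167--192.
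\bibitem{CGT} N. Cramp\'e, J. Gaboriaud and S. Tsujimoto, \emph{Change of basis for the tridiagonal pairs of type II}, arXiv:2503.01231.
\bibitem{BVZ} P. Baseilhac, L. Vinet and A. Zhedanov, \emph{The $q$-Onsager algebra and multivariable $q$-special functions}, arXiv:1611.09250.
\bibitem{BC} P. Baseilhac and N. Cramp\'e, \emph{The quantum loop algebra of $sl_2$ and $q$-Racah type bivariate functions}, arXiv:2607.20043.
\bibitem{BP1} P. Baseilhac and R.~A. Pimenta, \emph{The $q$-Racah polynomials from scalar products of Bethe states}, arXiv:2211.14727.
\bibitem{BP2} P. Baseilhac and R.~A. Pimenta, \emph{The $q$-Racah polynomials from scalar products of Bethe states II}, arXiv:2501.10310.
\bibitem{BK} P. Baseilhac and K. Koizumi, \emph{A new (in)finite dimensional algebra for quantum integrable models}, Nucl. Phys. B 720 (2005), 325--347.
\bibitem{Ter22} P. Terwilliger, \emph{Tridiagonal pairs, alternating elements, and distance-regular graphs}, arXiv:2207.07741.
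\bibitem{Skl} E.~K. Sklyanin, \emph{Separation of variables: new trends}, Prog. Theor. Phys. Suppl. 118 (1995), 35--60.
\bibitem{Atk} F.~V. Atkinson, \emph{Multiparameter Eigenvalue Problems}, Academic Press (1972).
\bibitem{KMNT1} N. Kitanine, J.~M. Maillet, G. Niccoli and V. Terras, \emph{The open XXX spin chain in the SoV framework: scalar product of separate states}, arXiv:1606.06917.
\bibitem{KMNT2} N. Kitanine, J.~M. Maillet, G. Niccoli and V. Terras, \emph{The open XXZ spin chain in the SoV framework: scalar product of separate states}, arXiv:1807.05197.
\bibitem{Sla} N.~A. Slavnov, \emph{Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. 79 (1989), 502--508.
\bibitem{ILR} M.~E.~H. Ismail, S.~S. Lin and S.~S. Roan, \emph{Bethe ansatz equations of XXZ model and $q$-Sturm--Liouville problems}, arXiv:math-ph/0407033.
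\bibitem{Gus} R.~A. Gustafson, \emph{A generalization of Selberg's beta integral}, Bull. Amer. Math. Soc. 22 (1990), 97--105.
\bibitem{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev and S. Oblezin, \emph{On a class of representations of the Yangian and moduli space of monopoles}, Commun. Math. Phys. 260 (2005), 511--525.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bethe algebra and the algebra of functions on the space of differential operators of order two with polynomial kernel}, Selecta Math. 14 (2008), 121--144.
\bibitem{NT} K. Nomura and P. Terwilliger, \emph{The structure of a tridiagonal pair}, Linear Algebra Appl. 429 (2008), 1647--1662.
\bibitem{INT} T. Ito, K. Nomura and P. Terwilliger, \emph{A classification of sharp tridiagonal pairs}, Linear Algebra Appl. 435 (2011), 1857--1884, arXiv:1001.1812.
\bibitem{IT} T. Ito and P. Terwilliger, \emph{The Drinfel'd polynomial of a tridiagonal pair}, arXiv:0805.1465.
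\bibitem{Gan} F.~R. Gantmacher, \emph{The Theory of Matrices}, vol.~2, Chelsea (1959).
\bibitem{Lam} T.~Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc. (2005).
\end{thebibliography}
\end{document}
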